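\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\bl}{\bar\lambda}
\newcommand{\dd}{\mathrm{d}}
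\newcommand{\Vvar}{V_{\mathrm{var}}}

\title{A pointwise approach to moment bounds\\ for martingale-driven integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of moment bounds for multiple integrals of singular
kernels against c\`adl\`ag martingales, in the setting of Grazieschi, Matetski
and Weber. One use of the Burkholder--Davis--Gundy inequality per variable gives
a stronger form of their theorem on iterated integrals. Their multiscale
analysis is replaced by a pointwise bound of the kernel by nearest-neighbour
distances, which can be integrated one variable at a time. Their theorem on
generalised convolutions is false in the generality in which it is stated. We
prove it under their hypotheses with an explicit correction factor, determine
when this factor can be omitted, and show by examples that it is needed.
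\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article concerns multiple integrals against jump martingales on a lattice,
scaled so as to resemble space-time white noise. Moment bounds for such
integrals were obtained by Grazieschi, Matetski and Weber \cite{GMW}. Our purpose
is to reach them by a much shorter route.

The bounds are needed for scaling limits of particle systems. To identify such a
limit with the solution of a singular SPDE by means of regularity structures
\cite{Hai14}, one combines a deterministic theory on the lattice
\cite{HM18,EH19} with uniform estimates on finitely many multilinear functionals
of the noise. The kernel of each functional is described by a graph. For
Gaussian noise, Hairer and Quastel \cite{HQ18} reduced these estimates to power
counting conditions on the graph, in the tradition of Weinberg \cite{Wei60} and
Hepp \cite{Hep66}. Chandra and Shen \cite{CS17} did the same for stationary
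non-Gaussian fields. Martingale noise was studied by Matetski \cite{Mat18} and
then in \cite{GMW}. The results of \cite{GMW} have been applied to the Ising--Kac
model \cite{GMW25} and, in a slightly improved form, to the weakly asymmetric
exclusion process \cite{HMW25}.

There are two main results in \cite{GMW}.\footnote{All numbering, and all
comments on the statements of \cite{GMW}, refer to its arXiv version.} The first
(Theorem~3.5, with its renormalised version Theorem~3.9) estimates an iterated
integral by mixed norms of its kernel. We prove it in full, without the
$C^1$-norms and the negative powers of the mesh size $\eps$ that appear there.

The second (Theorem~4.3) is a power counting bound for kernels given by graphs.
\emph{We do not prove it exactly as stated, because that statement is false.}
There are three reasons, and Section~\ref{sec:examples} gives a counterexample
for each.
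\begin{enumerate}
\item One of the power counting conditions counts the root of the graph as an
integration variable. This is presumably a misprint.
\item The scale $\lambda$ of the test function is allowed to be much smaller
than $\eps$.
\item A contracted variable is integrated against the bracket of the noise. A
random bracket can be correlated with the other variables, and the power
counting does not account for this.
\end{enumerate}
Theorem~\ref{thm:main} below holds under all the hypotheses of \cite{GMW} and
gives their bound multiplied by an explicit factor. The factor equals $1$ when
none of these three effects is present, for instance for Poisson noise,
$\lambda\ge\eps$ and the root not counted. The bound is then slightly better
than the stated one. In the examples the factor is optimal, up to an arbitrarily
small power of $\eps$. We make no claim about the conclusions of
\cite{GMW25,HMW25}, where more is known about the brackets.

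Two observations shorten the proof. First, the largest jump of a martingale is
bounded by the $\ell^p$-norm of all its jumps, whose $p$-th moment is explicit.
This device is familiar from Kunita's inequality \cite{Kun04}. It replaces the
Sobolev embedding, the total variation estimates and the interpolation in
\cite{GMW}.

Second, list the vertices of the graph in the order in which they are
integrated, and let $\rho_v$ be the distance from $v$ to the nearest
\emph{later} vertex. We bound the integrand pointwise by a product of functions
of the $\rho_v$, so that its mixed norms are bounded by products of
one-variable norms. The logarithm of this pointwise bound is an integral over
scales, and the power counting conditions compare the integrands scale by scale.
Labelled trees, sums over them, and the lemmas of \cite[Appendix~A]{HQ18} on
which \cite{GMW} relies are not needed.

Counting connected clusters at each scale is an old idea \cite{Hep66,FMRS85},
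and nearest-neighbour majorants are used for correlation functions in
\cite{Abd20}. The estimates on renormalised kernels and the Taylor subtraction
for isolated edges are adapted from \cite{HQ18}, and the vertex weights come
from \cite{CS17}. We have not seen Proposition~\ref{prop:pointwise} elsewhere.
The only non-elementary result we quote is the classical
Proposition~\ref{prop:BDG}.

\subsection{Structure of the article}

Section~\ref{sec:setting} introduces the noise and the integrals, and
Section~\ref{sec:iterated} bounds them for arbitrary kernels. The main theorem
is stated and proved in Section~\ref{sec:conv}. Section~\ref{sec:examples}
contains an application and the counterexamples.

\subsection{Notation}

Fix $d\ge1$ and put $D:=d+2$. For $z=(s,x)\in\R^{1+d}$ let
$\|z\|:=|s|^{1/2}+|x|$. The degree of a multi-index is
$|k|:=2k_0+k_1+\dots+k_d$. For $\eps^{-1}\in\mathbb N$ let
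$\Lambda_\eps:=(\eps\Z/\Z)^d$. On $\R\times\Lambda_\eps$ and on
$\R\times\eps\Z^d$, the measure $\mu$ is Lebesgue measure in time multiplied by
$\eps^d$ times counting measure in space, and $\|\cdot\|_q$ is the norm of
$L^q(\mu)$. We write $\E_pX:=(\E|X|^p)^{1/p}$. Constants in $\lesssim$ and
$\asymp$ never depend on the scales $\eps,\ee,\lambda$.

\section{Integrals against jump martingales}\label{sec:setting}

\subsection{A martingale inequality}

We use the predictable form of the Burkholder--Davis--Gundy inequality
\cite{Bur73,LLP80}, also known as Rosenthal's inequality.

\begin{proposition}\label{prop:BDG}
Let $p\ge2$ and let $X$ be a c\`adl\`ag, locally square-integrable local
martingale with $X_0=0$. Then
$\E_p\sup_t|X_t|\lesssim_p\E_p\langle X\rangle_\infty^{1/2}
+\E_p\sup_t|\Delta_tX|$.
\end{proposition}

\subsection{The noise}

The following is \cite[Assumption~1]{GMW}.

\begin{assumption}\label{a:noise}
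The processes $M(\cdot,x)$, $x\in\Lambda_\eps$, are c\`adl\`ag square-integrable
martingales, no two of which jump at the same time. Every jump has absolute
value $c\eps^{\bk}$, where $c>0$ and $\bk>-d/2$ are fixed. Moreover,
\[
\langle M(x),M(y)\rangle_t=\one_{x=y}\,\eps^{-d}\!\int_0^t\!C(s,x)\,\dd s,\qquad
M(t,x)=\sum_{s\le t}\Delta_sM(x)-\eps^{-\bk-d}\!\int_0^t\!C'(s,x)\,\dd s,
\]
where $C$ and $C'$ are progressively measurable and bounded by a deterministic
constant independent of $\eps$.
\end{assumption}

Put $h:=\eps^{d+\bk}$. Let $\bM$ be the random measure on
$\R_+\times\Lambda_\eps$ which equals $\eps^d\,\dd M(s,x)$ at the site $x$. It
has locally finite variation, and its atoms have mass $\pm ch$. Let
$\bM^{[1]}:=\bM$. For $n\ge2$ let $\bM^{[n]}$ be the purely atomic measure whose
masses are the $n$-th powers of those of $\bM$. The compensator of $\bM^{[2]}$
is $C\mu$, so $\overline\bM:=h^{-1}(\bM^{[2]}-C\mu)$ is a martingale measure,
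with atoms of mass $c^2h$. Since all atoms have the same modulus,
\begin{equation}\label{eq:diag}
\bM^{[n]}=\begin{cases}
(ch)^{n-2}\,(h\overline\bM+C\mu),&n\text{ even},\\
(ch)^{n-1}\,(\bM+h^{-1}C'\mu),&n\ge3\text{ odd}.
\end{cases}
\end{equation}

\subsection{Iterated integrals}

As in \cite{GMW}, a \emph{contraction} is a partition of the noise variables
into components, of sizes $n_1,\dots,n_m$. Variables in one component are set
equal, so we regard a kernel as a function $F(z_1,\dots,z_m)$, $z_i=(s_i,x_i)$.
Each component has a label $\mathtt{nil}$, $\triangledown$ or $\diamond$, the
last two only for even $n_i$. According to this label, $z_i$ is integrated
against
\[
\xi_i:=\bM^{[n_i]},\qquad \xi_i:=h^{n_i-2}C\mu,\qquad\text{or}\qquad
\xi_i:=h^{n_i-1}\overline\bM .
\]
By \eqref{eq:diag}, in all cases $\xi_i$ is the sum of a martingale part and a
drift part,
\begin{equation}\label{eq:xi}
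\xi_i=b_i\,h^{n_i-1}\,\bN_i+h^{n_i-2}B_i\,\mu,\qquad
\bN_i\in\{\bM,\overline\bM\},
\end{equation}
where $b_i$ is a constant and $B_i$ is a constant multiple of $C$ or $C'$. The
martingale part is absent for the label $\triangledown$. The drift part is
absent for $i$ in
\[
\Gamma:=\{i:\ n_i=1\text{ or $i$ has the label }\diamond\}.
\]
Let $Q_i\subseteq\{1,2,\infty\}$ contain $2$ and $\infty$ if the martingale part
is present, and contain $1$ if the drift part is present. For
$\bp\in\mathscr P:=Q_1\times\dots\times Q_m$ set
\[
\alpha(\bp):=(d+\bk)\sum_{i}\Bigl(n_i-\frac2{\bp(i)}\Bigr).
\]
For a permutation $\sigma$ of the components, define
\[
(\CI_\sigma F)_t:=\int_{s_{\sigma(1)}<\dots<s_{\sigma(m)}<t}F\,\prod_i\xi_i(\dd z_i).
\]
The mixed norm $\|F\|_{\bp,\sigma}$ is obtained by taking the
$L^{\bp(i)}(\mu)$-norm in $z_i$, first for $i=\sigma(1)$, then for
$i=\sigma(2)$, and so on.

\section{Moment bounds for arbitrary kernels}\label{sec:iterated}

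\subsection{One variable}

\begin{lemma}\label{lem:one}
Let $p\ge2$ and $\bN\in\{\bM,\overline\bM\}$. Let $G$ be predictable and locally
bounded, and put $g(z):=\E_pG(z)$. Then $X_t:=\int_{s\le t}G\,\dd\bN$ satisfies
\[
\E_p\sup_t|X_t|\lesssim\|g\|_2+h\|g\|_\infty .
\]
\end{lemma}

\begin{proof}
Different sites do not jump together. Hence, for $q\ge2$, the process
$\sum_{s\le t}|\Delta_sX|^q$ is a constant multiple of
$h^{q-2}\int_{s\le t}|G|^q\,\dd\bM^{[2]}$. Its compensator is obtained by
replacing $\bM^{[2]}$ with $C\mu$. For $q=2$ this gives
$\langle X\rangle_\infty\lesssim\int G^2\dd\mu$, and so
$\E_p\langle X\rangle_\infty^{1/2}\lesssim\|g\|_2$ by Minkowski's inequality.
For $q=p$ it gives
\[
\E\sup_s|\Delta_sX|^p\le\E\sum_s|\Delta_sX|^p\lesssim h^{p-2}\|g\|_p^p
\le\|g\|_2^2\,(h\|g\|_\infty)^{p-2}.
\]
Now apply Proposition~\ref{prop:BDG}.
\end{proof}

\subsection{Several variables}

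\begin{theorem}\label{thm:iterated}
Let $\xi_1,\dots,\xi_m$ be any measures of the form \eqref{eq:xi}, and let $F$
be a bounded Borel function on $(\R_+\times\Lambda_\eps)^m$. Then for every
$p\ge2$
\begin{equation}\label{eq:iterated}
\E_p\sup_{t}|(\CI_\sigma F)_t|\lesssim
\sum_{\bp\in\mathscr P}\eps^{\alpha(\bp)}\|F\|_{\bp,\sigma}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Relabel so that $\sigma$
is the identity. Then $(\CI_\sigma F)_t=\int_{s_m<t}G\,\dd\xi_m$, where $G(z_m)$
is the $(m-1)$-fold integral of $F(\cdot,z_m)$ over times strictly before $s_m$.

The process $G$ is predictable. Indeed, for $F$ of product form it is a
deterministic function times a left-continuous adapted process, and the general
case follows by a monotone class argument. It is locally bounded because the
$\xi_i$ have locally finite variation. Apply Lemma~\ref{lem:one} to the
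martingale part of $\xi_m$ and Minkowski's inequality to its drift part. With
$g=\E_pG$ we get
\[
\E_p\sup_t|(\CI_\sigma F)_t|\lesssim\sum_{q\in Q_m}h^{n_m-2/q}\|g\|_q .
\]
It remains to bound $g(z_m)$, for each $z_m$, by the induction hypothesis.
\end{proof}

\begin{remark}
Theorems~3.5 and~3.9 of \cite{GMW} follow. Apply \eqref{eq:iterated} to $F$
restricted to $\{s_{\sigma(1)}<\dots<s_{\sigma(m)}\le T\}$, where $T\le1$. The
mixed norms then become their norms $\|F\|_{L^\bp_\eps}$. In their bound,
$\|F\|_{L^\bp_\eps}$ is replaced by a weighted geometric mean of itself and of
certain $C^1$-norms of $F$, multiplied by a negative power of $\eps$. The
weights are $(1-\frac1p)^N$ and $\frac1p(1-\frac1p)^j$ for $0\le j<N$, which sum
to $1$. This only increases the bound, since the domain has measure at most $1$
and so $\|F\|_{L^\bp_\eps}\le\|F\|_\infty\le\|F\|_{C^1}$.
\end{remark}

Following \cite{GMW}, we extend the noise periodically in space, and to negative
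times by reflecting an independent copy. For $F$ on $(\R\times\eps\Z^d)^m$ let
$(\CI F)_t$ be its integral against $\prod_i\xi_i$ over the set where the times
$s_i$ are distinct and smaller than $t$. This is the sum of the iterated
integrals over all orderings.

\begin{corollary}\label{cor:iterated}
If $F$ is bounded, Borel and supported in a fixed ball, then
\[
\E_p\sup_{t\ge0}|(\CI F)_t|\lesssim
\sum_\sigma\sum_{\bp\in\mathscr P}\eps^{\alpha(\bp)}\|F\|_{\bp,\sigma}.
\]
\end{corollary}

\begin{proof}
Cut $F$ into boundedly many pieces, each supported in a single spatial period in
every variable. Suppose that $|s_i|<T$ on the support. Run the independent copy
for time $T$ and then continue with the increments of $M$. The resulting
martingales satisfy Assumption~\ref{a:noise}. This rearrangement of time
preserves $\mu$ and turns the constraints $s_i<t$ into $s_i<T+t$. Apply
Theorem~\ref{thm:iterated} to each ordering of the new times.
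\end{proof}

\section{Generalised convolutions}\label{sec:conv}

We work directly with the graph obtained after contraction. It is a finite
directed multigraph $(V,E)$ without loops. Its vertices are a root $\star$, a
vertex $o$ carrying the test function, the noise vertices
$\Vvar=\{1,\dots,m\}$, and possibly others. An edge $e=(e_-,e_+)$ has a label
$(a_e,r_e)\in\R_+\times\Z$, and we identify $e$ with its set of ends when
convenient. We call $e$ positive or negative according to the sign of $r_e$, and
write $E_-$ for the set of negative edges.

\begin{assumption}\label{a:graph}
Edges containing $\star$ have $r_e=0$, and no edge points into $\Vvar$. If
$e\in E_-$, then no other edge has the same two ends, and $e_+$ lies on no other
negative edge.
\end{assumption}

Define weights $w_\star:=0$, $w_v:=D/2$ for $v\in\Gamma$, and $w_v:=D$
otherwise. Let $w(A):=\sum_{v\in A}w_v$. Write $E_+^\uparrow(A)$ and
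$E_+^\downarrow(A)$ for the positive edges which leave and enter $A$
respectively, and set
\begin{align}
\fa(A)&:=\sum_{e\subseteq A}a_e+\one_{\star\in A}\Bigl(
\sum_{e\in E_+^\uparrow(A)}(a_e+r_e-1)-\sum_{e\in E_+^\downarrow(A)}r_e\Bigr),
\label{eq:fa}\\
\deg A&:=\fa(A)+\sum_{e\in E_-}r_e\one_{A=e}.\notag
\end{align}

\begin{assumption}\label{a:power}
The degrees satisfy
\begin{align}
\deg A&<w(A)-D+\tfrac D2\one_{A\cap\Gamma\ne\varnothing}
&&\text{for }A\subseteq V\setminus\{\star\},\ |A|\ge2,\label{eq:UV}\\
\deg V-\deg(V\setminus A)&>w(A)
&&\text{for }\varnothing\ne A\subseteq V\setminus\{\star,o\}.\label{eq:IR}
\end{align}
\end{assumption}

We shall also refer to the following condition, which we do not assume:
\begin{equation}\label{eq:root}
\deg A<w(A)\qquad\text{for }A\ni\star,\ |A|\ge2 .
\end{equation}

\begin{remark}
Assumption~\ref{a:graph} is weaker than \cite[Assumption~2]{GMW}. Items 1 and 2
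of \cite[Assumption~3]{GMW} give \eqref{eq:UV}, and item 4 gives \eqref{eq:IR}.
Item 3 is \eqref{eq:root} with $w(A)+D$ in place of $w(A)$, because $\star$ is
counted. In \cite{GMW} parallel edges are merged first, which can only
strengthen the conditions. As in \cite{HQ18}, outgoing and incoming edges of a
set have exactly one end in it. We understand ``loopless'' in \cite{GMW} to
exclude pairs of opposite edges, as it does there for $\star$ and $o$.
\end{remark}

\subsection{The kernels and the main theorem}

Let $\ee\in[\eps,1]$ and $\rho(z):=\|z\|\vee\ee$. The next assumption is implied
by \cite[Assumption~4]{GMW}.

\begin{assumption}\label{a:kernels}
Each edge carries a kernel $K_e=\sum_{n=0}^NK_e^n$, where
$N=-\lfloor\log_2\ee\rfloor$. The function $K_e^n$ is smooth, is supported where
$\rho\asymp2^{-n}$, and satisfies $|\partial^kK_e^n|\lesssim_k2^{n(a_e+|k|)}$.
If $r_e<0$, then $\int z^kK_e^n(z)\,\mu(\dd z)=0$ for $|k|<|r_e|$.
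\end{assumption}

In particular, $|\partial^kK_e|\lesssim\rho^{-a_e-|k|}$. Put
\[
\hat K_e(x,y):=K_e(y-x)-\sum_{|k|<r_e}\frac{y^k}{k!}\,\partial^kK_e(-x),
\]
where the sum is empty unless $e$ is positive. Let $\varphi$ be smooth and
compactly supported, and let
$\varphi^\lambda(s,x):=\lambda^{-D}\varphi(s/\lambda^2,x/\lambda)$. Fix
$\ell_0\ge1$ such that $\varphi$ and all $K_e$ are supported in
$\{\|z\|\le\ell_0\}$. With $z_\star=0$, the \emph{generalised convolution} is
\begin{equation}\label{eq:K}
\CK(z_1,\dots,z_m):=\int\varphi^\lambda(z_o)\prod_{e\in E}
\hat K_e(z_{e_-},z_{e_+})\prod_{v\notin\Vvar\cup\{\star\}}\mu(\dd z_v).
\end{equation}
The variables in $V_-:=\{e_+:e\in E_-\}$ are integrated first. As in \cite{GMW},
define
\[
\nu:=w(V)-D-\sum_{e}a_e,\qquad
\delta(\bp):=\sum_{i\in\Vvar}\Bigl(w_i-\frac D{\bp(i)}\Bigr).
\]
Let $R\subseteq\Vvar\setminus\Gamma$ be the set of vertices whose drift density
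$B_i$ is random. For $|A|\ge2$ put
\[
\omega(A):=w(A)-\beta(A)-\deg A,\qquad
\beta(A):=\begin{cases}
0,&\star\in A,\\
D/2,&A\text{ meets $\Gamma$ but not }R\cup\{\star\},\\
D,&\text{otherwise}.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{a:noise}--\ref{a:kernels} hold. Let $\chi\ge0$ be such that
\begin{equation}\label{eq:chi}
\chi+\sum_j\omega(A_j)>0
\end{equation}
for every non-empty family of disjoint sets $A_j\subseteq V$ with $|A_j|\ge2$.
Then for every $p\ge2$, uniformly in $\lambda\in(0,1]$ and $\eps\le\ee\le1$,
\begin{equation}\label{eq:main}
\E_p\sup_{t\ge0}|(\CI\CK)_t|\lesssim
\Bigl(1\vee\frac\eps\lambda\Bigr)^{d}\ee^{-\chi}\;
(\lambda\vee\ee)^\nu\sum_{\bp\in\mathscr P}\eps^{\alpha(\bp)}\ee^{-\delta(\bp)}.
\end{equation}
One may take $\chi=0$ if all $\omega(A)$ are positive. This is the case when
\eqref{eq:root} holds and $R$ or $\Gamma$ is empty.
\end{theorem}

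For $\chi=0$ and $\lambda\ge\eps$, this is the bound of \cite[Theorem~4.3]{GMW},
without its hypothesis $\nu<0$ and without its loss $\eps^{-\kappa}$ in the
terms where $\bp$ takes the value $\infty$. The set $R$ is empty if $C$ and $C'$
are deterministic, and also if $\Gamma=\Vvar$. The last two sentences of the
theorem are immediate from the definitions. We prove \eqref{eq:main} in
Section~\ref{sec:proof}.

\subsection{Removing the renormalisations}

We first reduce the integrand of \eqref{eq:K} to a product of powers of
distances. For $B\subseteq V$ let $\rho_B:=\max_{u,v\in B}\rho(z_u-z_v)$. Set
$W_e:=\rho_e^{-a_e}$ if $r_e\le0$, and
\[
W_e:=\rho_{e}^{-a_e}\;\rho_{\{\star,e_-\}}^{1-a_e-r_e}\;
\rho_{\{\star,e_+\}}^{r_e}\;\rho_{\{\star,e_-,e_+\}}^{a_e-1}
\qquad\text{if }r_e>0 .
\]
Collect the exponents by writing $\prod_eW_e=\prod_{|B|\ge2}\rho_B^{-\fa_B}$.
Comparing with \eqref{eq:fa} edge by edge, we find
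\begin{equation}\label{eq:sum}
\sum_{B\subseteq A}\fa_B=\fa(A)\qquad\text{for all }A\subseteq V.
\end{equation}
For an integer $r\ge1$, the ordinary Taylor formula of order $r$ gives finite
measures $Q_k$ on $[0,1]$ such that
\begin{equation}\label{eq:Taylor}
f(x+y)-\sum_{|k|<r}\frac{y^k}{k!}\partial^kf(x)
=\sum_{r\le|k|\le2r}y^k\int_0^1\partial^kf(x+\zeta y)\,Q_k(\dd\zeta).
\end{equation}

\begin{lemma}\label{lem:positive}
Let $r_e\ge0$, $x=z_{e_-}$ and $y=z_{e_+}$. Then
\[
|\partial_x^j\partial_y^k\hat K_e(x,y)|\lesssim
W_e\,(\|x\|\wedge\|y-x\|)^{-|j|}\,(\|y\|\wedge\|y-x\|)^{-|k|}.
\]
\end{lemma}

\begin{proof}
Only the case $r=r_e>0$ needs an argument. Write $a=a_e$. Up to a sign, the
derivative equals
\[
\partial^{j+k}K_e(y-x)-\sum_{|l|<r-|k|}\frac{y^l}{l!}\,\partial^{j+k+l}K_e(-x).
\]
If $2\rho(y)\le\rho(x)$, then $W_e\asymp\rho(y)^r\rho(x)^{-a-r}$. By
\eqref{eq:Taylor}, or directly when $|k|\ge r$, the derivative is at most a
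constant times
\[
\rho(x)^{-a-|j|-|k|}\bigl(\rho(y)/\rho(x)\bigr)^{r-|k|}
\asymp W_e\,\rho(x)^{-|j|}\rho(y)^{-|k|}.
\]
If $2\rho(y)>\rho(x)$, then $\rho(y-x)\lesssim\rho(y)$ and
\[
W_e\asymp\rho(y-x)^{-a}\bigl(\rho(y)/\rho(x)\bigr)^{a+r-1}
\gtrsim\rho(y-x)^{-a}+\rho(x)^{-a}\bigl(\rho(y)/\rho(x)\bigr)^{r-1}.
\]
We now bound the terms separately. The first is $O(\rho(y-x)^{-a-|j|-|k|})$. The
others are $O(\rho(x)^{-a-|j|}\rho(y)^{-|k|}(\rho(y)/\rho(x))^{|k|+|l|})$ with
$|k|+|l|\le r-1$.
\end{proof}

Positive edges do not have compact support, so we record that \eqref{eq:K}
nevertheless lives on a bounded set.

\begin{lemma}\label{lem:support}
There is a constant $T$ such that the integral in \eqref{eq:K} over the
variables in $V_-$ vanishes whenever $\|z_v\|>T$ for some $v\notin V_-$.
\end{lemma}

\begin{proof}
Fix the variables outside $V_-$, one of them having norm larger than $T$. For
large $T$, the pigeonhole principle gives a non-empty set $A\not\ni\star$ whose
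points are at distance more than $\ell_0$ from all the others, whenever the
negative kernels are non-zero. Suppose the integrand is not identically zero.
Then $o\notin A$, and every edge with exactly one end in $A$ belongs to
$E_+^\downarrow(A)$. So \eqref{eq:IR} reads
\[
\sum_{e\subseteq A}a_e-\sum_{e\in E_+^\downarrow(A)}(r_e-1)>w(A).
\]
By \eqref{eq:UV}, this forces $A$ to be a negative edge $e$ and the second sum
to be smaller than $|r_e|$. The remaining factors then form a polynomial in
$z_{e_+}$ of degree less than $|r_e|$, whose integral against $K_e$ is zero.
\end{proof}

For $e\in E_-$ let $\fd_e:=\min_{v\notin e}\|z_{e_+}-z_v\|$.

\begin{lemma}\label{lem:H}
Without changing $\CK$, one can replace the integrand in \eqref{eq:K} by a
function $H$ which is supported in a fixed ball and satisfies
\begin{equation}\label{eq:H}
|H|\lesssim\lambda^{-D}\one_{\|z_o\|\le2\ell_0\lambda}\,
\prod_B\rho_B^{-\fa_B}\prod_{e\in E_-}
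\Bigl(\frac{\rho_e}{\rho_e\vee\fd_e}\Bigr)^{|r_e|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=\varphi^\lambda(z_o)\prod_{r_e\ge0}\hat K_e$. By
Lemma~\ref{lem:positive} and Assumption~\ref{a:graph},
\begin{equation}\label{eq:G}
\Bigl|\prod_{e\in E_-}\partial_{z_{e_+}}^{k_e}G\Bigr|\lesssim
\lambda^{-D}\one_{\|z_o\|\le\ell_0\lambda}\prod_{r_e\ge0}W_e
\prod_{e\in E_-}\fd_e^{-|k_e|}.
\end{equation}
Here we used that $\star\notin e$, and that $\lambda^{-1}\lesssim\|z_o\|^{-1}$
on the support of $\varphi^\lambda$. If $E_-$ is empty, this finishes the proof.

Otherwise, fix one term $K_e^{n_e}$ for each $e\in E_-$, and choose
$\ell_e\asymp2^{-n_e}$ with $\rho\le\ell_e$ on its support. Let $\psi$ be
smooth, equal to $0$ for $\|z\|\le4$ and to $1$ for $\|z\|\ge5$. Put
$\psi_\ell(s,x):=\psi(s/\ell^2,x/\ell)$ and
$\Psi_e:=\prod_{v\notin e}\psi_{\ell_e}(z_{e_+}-z_v)$. Then
\[
G=\sum_{S\subseteq E_-}G_S,\qquad
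G_S:=G\prod_{e\in S}\Psi_e\prod_{e\in E_-\setminus S}(1-\Psi_e).
\]
Since $|\partial^k\psi_\ell(z)|\lesssim\|z\|^{-|k|}$ uniformly in $\ell$, each
$G_S$ satisfies \eqref{eq:G} too. On its support, $\fd_e\ge4\ell_e$ for
$e\in S$ and $\fd_e\le5\ell_e$ for $e\notin S$.

For each $e\in S$ in turn, replace $G_S$ by its Taylor remainder of order
$|r_e|$ in the variable $z_{e_+}$, at the point $z_{e_-}$. These operations
commute. They do not change the integral over $V_-$, because $K_e^{n_e}$ has
vanishing moments and no other negative kernel depends on $z_{e_+}$. By
\eqref{eq:Taylor}, the result is bounded by a constant times the supremum of
\[
\Bigl|\prod_{e\in S}\ell_e^{|k_e|}\partial_{z_{e_+}}^{k_e}G_S(\tilde z)\Bigr|,
\qquad |r_e|\le|k_e|\le2|r_e|,
\]
where $\tilde z$ arises from $z$ by moving each $z_{e_+}$, $e\in S$, by at most
$\ell_e$.

If $\tilde z$ is in the support of $G_S$, this displacement is at most a quarter
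of the distance from $\tilde z_{e_+}$ to any $\tilde z_v$ with $v\notin e$. So
all distances, apart from the lengths of the edges in $S$, agree at $z$ and
$\tilde z$ up to a factor $2$. Hence \eqref{eq:G} can be evaluated at $z$, with
$2\ell_0$ in place of $\ell_0$. This gains a factor
$(\ell_e/\fd_e)^{|k_e|}\lesssim(\ell_e/(\ell_e\vee\fd_e))^{|r_e|}$ for
$e\in S$. For $e\notin S$ the last expression is bounded below, so we may insert
it freely.

Finally, multiply by $\prod_eK_e^{n_e}$ and sum over $S$ and the $n_e$. At a
given $z$ only boundedly many terms are non-zero, and these have
$\ell_e\asymp\rho_e$. By Lemma~\ref{lem:support}, we may set the sum to zero
outside a fixed ball.
\end{proof}

\subsection{A pointwise bound}

Fix a linear order on $V$ in which $\star$ comes last, and exponents
$q_v\in[1,\infty]$ for $v\ne\star$, with $q_o=1$. Put $\theta_v:=D/q_v$ and
$\theta_\star:=0$. We require
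\begin{equation}\label{eq:admissible}
\theta_v\le w_v\ \text{ for all }v,\qquad
\theta_{\max A}\le\beta(A)\ \text{ whenever }|A|\ge2 .
\end{equation}
Write $\theta(A):=\sum_{v\in A}\theta_v$, $\delta:=w(V)-\theta(V)$ and
$\bl:=\ee\vee2\ell_0\lambda$. For $v\ne\star$ define
\[
\rho_v:=\min_{u>v}\rho(z_v-z_u),\qquad
\pi_v:=\frac{\rho_v}{\bl}\wedge\frac{\bl}{\rho_v}.
\]

\begin{proposition}\label{prop:pointwise}
There is $\eta>0$ such that
\begin{equation}\label{eq:pointwise}
|H|\lesssim\bl^{\,\nu}\,\ee^{-\delta-\chi}\,
(\bl/\lambda)^{D}\one_{\|z_o\|\le2\ell_0\lambda}
\prod_{v\ne\star}\rho_v^{-\theta_v}\pi_v^{\eta}.
\end{equation}
\end{proposition}

\begin{proof}
Fix $z$ with $H(z)\ne0$. For $\ell>0$, join $u$ and $v$ if
$\rho(z_u-z_v)\le\ell$, and let $P_\ell$ be the partition of $V$ into connected
components. We record the scales at which three things first happen:
\begin{itemize}
\item $\tau_B$, at which $B$ lies in a single block;
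\item $\tau_v$, at which $v$ is not the last vertex of its block;
\item $\tau_e'$, for $e\in E_-$, at which $e$ lies in a block with a third
vertex.
\end{itemize}
By the triangle inequality, $\tau_B\asymp\rho_B$ and $\tau_v\asymp\rho_v$. Also
$\tau_e'\le\rho_e\vee\fd_e$. Consider
\[
\Phi:=\prod_B(\bl/\tau_B)^{\fa_B}\prod_{e\in E_-}(\tau_e'/\tau_e)^{r_e}
\prod_{v\ne\star}(\bl/\tau_v)^{-\theta_v}.
\]
Since $\theta(V)-\fa(V)=\nu+D-\delta$, the bound \eqref{eq:H} reduces the claim
to
\begin{equation}\label{eq:goal}
\Phi\lesssim(\bl/\ee)^\delta\,\ee^{-\chi}\prod_{v\ne\star}\pi_v^\eta .
\end{equation}

Apply the identity
$\log(b/a)=\int_0^\infty(\one_{a\le\ell}-\one_{b\le\ell})\,\dd\ell/\ell$ to
every factor of $\Phi$. A negative edge $e$ is a block of $P_\ell$ exactly when
$\tau_e\le\ell<\tau_e'$. Together with \eqref{eq:sum}, this gives
\[
\log\Phi=\int_0^\infty\bigl(f(P_\ell)-\one_{\ell\ge\bl}\,f(\{V\})\bigr)
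\frac{\dd\ell}\ell,\qquad
f(P):=\sum_{A\in P}\bigl(\deg A-\theta(A)+\theta_{\max A}\bigr).
\]
We rewrite $f$ as
\[
f(P)=\delta-\sum_{A\in P}\bigl(w(A)-\theta_{\max A}-\deg A\bigr).
\]
By \eqref{eq:admissible}, the last summand is non-negative if $|A|=1$. If
$|A|\ge2$, it is at least $\omega(A)$, with equality when $\star\in A$.

Let $\eta_0>0$ be a margin with which all the inequalities \eqref{eq:IR} and
\eqref{eq:chi} hold. Call $\ell$ \emph{bad} if either $\ell<\bl$ and $P_\ell$
has a block with two or more vertices, or $\ell\ge\bl$ and $P_\ell\ne\{V\}$. We
estimate the integrand in three ranges.
\begin{enumerate}
\item For $\ell<\ee$ all blocks are singletons, and the integrand is $0$.
\item For $\ee\le\ell<\bl$ it is at most
$\delta+\chi-\eta_0\one_{\ell\text{ bad}}$, by \eqref{eq:chi}.
\item For $\ell\ge\bl$ it is $0$ unless $\ell$ is bad. In that case $\star$ and
$o$ lie in a common block $A_0\ne V$. By \eqref{eq:chi} for the other blocks and
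\eqref{eq:IR} for $V\setminus A_0$, the integrand is at most
$\chi+\omega(V)-\omega(A_0)\le\chi-\eta_0$.
\end{enumerate}
Bad scales are bounded above by a constant, as $z$ lies in a fixed ball.
Therefore
\[
\log\Phi\le\delta\log(\bl/\ee)+\chi\log(1/\ee)+O(1)
-\eta_0\int_{\ell\text{ bad}}\frac{\dd\ell}\ell .
\]
For each $v\ne\star$, every scale between $\tau_v$ and $\bl$ is bad. So the last
integral is at least $|\log(\tau_v/\bl)|$ for each $v$, and \eqref{eq:goal}
follows with $\eta=\eta_0/|V|$.
\end{proof}

Let $\|\cdot\|_{\mathbf q}$ be the mixed norm with exponents $q_v$, taken in the
given order of the vertices. The second estimate below is only needed for the
supremum over $t$. It is expressed through the function
$\vartheta(t):=t/(t+\bl^2)$, which maps $\R_+$ onto $[0,1)$.

\begin{corollary}\label{cor:norm}
Put $\mathcal A:=(1\vee\eps/\lambda)^d\,\bl^{\,\nu}\ee^{-\delta-\chi}$. Then
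$\|H\|_{\mathbf q}\lesssim\mathcal A$. Moreover, there is $\kappa>0$ such that,
for $u\ne o$ with $q_u=1$ and $0\le t<t'$,
\[
\|H\,\one_{t\le s_u<t'}\|_{\mathbf q}\lesssim
\mathcal A\,\bigl(\vartheta(t')-\vartheta(t)\bigr)^\kappa .
\]
\end{corollary}

\begin{proof}
The factor $\rho_v^{-\theta_v}\pi_v^\eta$ depends only on $z_v$ and on later
variables. The set $\{z_v:\rho_v\le\ell\}$ has measure $O(\ell^D)$ for
$\ell\ge\ee$. Summing over the shells $\rho_v\asymp2^j\bl$, we see that the
$L^{q_v}$-norm of this factor in $z_v$ is at most a constant times
$\sum_{j\in\Z}2^{-\eta|j|}$, uniformly in the later variables.

We attach the prefactor $(\bl/\lambda)^D\one_{\|z_o\|\le2\ell_0\lambda}$ to the
vertex $o$. If $\bl=2\ell_0\lambda$, it is bounded. Otherwise
$\bl=\ee\le\rho_o$, so the whole factor of $o$ is at most
$\lambda^{-D}\one_{\|z_o\|\le2\ell_0\lambda}$, whose integral is
$O((1\vee\eps/\lambda)^d)$. Taking the norms one after another in
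\eqref{eq:pointwise} proves the first estimate.

For the second, let $\Delta:=\vartheta(t')-\vartheta(t)$ and
$L:=\Delta^{-1/(2D+3)}\ge1$. On the set where some $\pi_v\le1/L$, we gain a
factor $L^{-\eta/2}$ and repeat the argument with $\eta/2$. On the complement,
all $\rho_v$ lie in $[\bl/L,L\bl]$. Passing repeatedly to the nearest later
vertex leads from $u$ to $\star$, so $\|z_u\|\lesssim L\bl$. There
$\vartheta'(s_u)\gtrsim L^{-4}\bl^{-2}$, so $z_u$ is confined to a set of
measure $O(L^4\bl^2\Delta\,(L\bl)^d)$. The factor of $u$ is at most
$(L/\bl)^D$, and its integral is thus $O(L^{2D+2}\Delta)=O(1/L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Expand $\prod_i\xi_i$ using \eqref{eq:xi}, and consider one term. Let $U$ be the
set of vertices outside $R$ at which the drift part has been chosen. These
measures are deterministic and absolutely continuous, so we integrate them
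first. For $t'\ge0$ put
\[
F_{t'}:=\int\CK\,\prod_{u\in U}\one_{s_u<t'}\,h^{n_u-2}B_u(z_u)\,\mu(\dd z_u).
\]
By Fubini's theorem our term equals $(\mathcal JF_t)_t$, where $\mathcal J$ is
the multiple integral against the parts chosen at the remaining vertices.

Apply Corollary~\ref{cor:iterated} to $\mathcal JF_{t'}$ with $t'$ fixed, and
consider one ordering $\sigma$ and one choice of exponents. Extend the exponents
by $1$ on $U$, which gives some $\bp\in\mathscr P$. Order $V$ as follows: first
$U$ and the vertices outside $\Vvar\cup\{\star\}$, all with $q_v=1$; then
$\Vvar\setminus U$ according to $\sigma$, with $q_v=\bp(v)$; finally $\star$. By
Lemma~\ref{lem:H}, the corresponding contribution is at most a constant times
$\eps^{\alpha(\bp)}\|H\|_{\mathbf q}$, and $\delta=\delta(\bp)$.

We check \eqref{eq:admissible}. Vertices in $\Gamma$ have $q_v\ge2$, so
$\theta_v\le w_v$. The second condition is trivial unless $\beta(A)=D/2$. In
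that case $A$ meets $\Gamma$, so its last vertex lies in $\Vvar\setminus U$.
This vertex is not in $R$. It therefore carries a martingale part and has
$q_v\ge2$, as required.

Let $\mathcal B$ be the right-hand side of \eqref{eq:main}.
Corollary~\ref{cor:norm} now gives, for $0\le t'<t''$,
\[
\E_p\sup_{t\ge0}|(\mathcal JF_{t'})_t|\lesssim\mathcal B,\qquad
\E_p\sup_{t\ge0}|(\mathcal J(F_{t''}-F_{t'}))_t|\lesssim
\mathcal B\,\bigl(\vartheta(t'')-\vartheta(t')\bigr)^\kappa .
\]
For the second bound we used that the two products of indicators differ by at
most $\sum_{u\in U}\one_{t'\le s_u<t''}$.

The map $t'\mapsto\mathcal JF_{t'}$ is almost surely continuous for the supremum
norm, because the measures have locally finite variation. We may assume
$p>1/\kappa$, since $\mathcal B$ does not depend on $p$. Kolmogorov's chaining
over the dyadic values of $\vartheta(t')\in[0,1)$ then yields
\[
\E_p\sup_{t,t'\ge0}|(\mathcal JF_{t'})_t|\lesssim
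\mathcal B\sum_{j\ge0}2^{j/p-j\kappa}\lesssim\mathcal B .
\]
Taking $t'=t$ completes the proof.\qed

\section{Application to discrete martingale models}\label{sec:examples}

In this section $d=3$ and $\bk=-\frac12$, so that $D=5$ and $h=\eps^{5/2}$. All
edges have $r_e=0$.

\subsection{Powers of the stochastic convolution}

Join $n\le4$ uncontracted noise vertices to $o$ by edges with $a_e=3$. This
graph describes the leading term of the $n$-th power of the solution to the
stochastic heat equation. A set $A$ made of $o$ and $j$ noise vertices has
$\omega(A)=(5-j)/2>0$, and the other values of $\omega$ are positive as well.
Condition \eqref{eq:IR} is $3>5/2$. For any noise satisfying
Assumption~\ref{a:noise} and $\lambda\ge\eps$, Theorem~\ref{thm:main} gives the
expected bound $(\lambda\vee\ee)^{-n/2}$.

\subsection{A noise with a random bracket}\label{sec:random}

We show that \cite[Theorem~4.3]{GMW} fails even if \eqref{eq:root} holds and
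$\lambda=1$. Let $\ee=\eps=2^{-N}$.

Let $S$ be a walk which starts at $0$ and makes each of the steps $\pm1$ at rate
$1+\varsigma/2$. Here $\varsigma(t)\in\{\pm1\}$ is the direction of its most
recent step, with $\varsigma(0)=1$. Take independent copies $S_x$ and set
$M(t,x):=\eps^{-1/2}S_x(t/\eps^2)$. Assumption~\ref{a:noise} holds with
$C(t,x)=2+\varsigma_x(t/\eps^2)$ and $C'=0$.

Let $V=\{\star,o,u,v\}$, where $u$ is uncontracted and $v$ is a contracted pair
with the label $\triangledown$. The edges $(u,o)$, $(v,o)$ and $(v,\star)$ have
singularities $a$, $4$ and $4$, where $\frac72<a<\frac92$. Conditions
\eqref{eq:UV}, \eqref{eq:IR} and \eqref{eq:root} amount to
\begin{gather*}
a<5,\quad 4<5,\quad a+4<10;\qquad
a>\tfrac52,\quad 8>5,\quad a+8>\tfrac{15}2;\\
4<5,\quad a<\tfrac{15}2,\quad 4<\tfrac{15}2,\quad 8<10,\quad a+8<\tfrac{25}2 .
\end{gather*}
All of these hold, and $\nu=-a-\frac12<0$. So \cite[Theorem~4.3]{GMW} asserts
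that the moments are $O(\eps^{-\kappa})$ for every $\kappa>0$.

Choose non-zero smooth functions $f,g,K_0,\varphi\ge0$ as follows. The function
$f$ is supported in $[1,2]$, and $g$ is supported in $\{|x|<1\}$ with $g(0)=1$.
The kernel $K_0$ equals $1$ for $\frac14\le\|z\|\le2$ and vanishes unless
$\frac18\le\|z\|\le3$. The test function $\varphi$ is supported in
$(\frac14,\frac12)\times(0,\frac14)^3$. With
$k_\eps(s,x):=f(s/\eps^2)g(x/\eps)$, give the three edges the kernels
$\eps^{-a}k_\eps$, $\eps^{-4}k_\eps$ and $K_0$. For small $\eps$, writing
$\tau=s/\eps^2$, we have
\[
(\CI\CK)_1=\eps^{\frac72-a}\int\varphi(s,x)
\Bigl(\int f(\tau-r)\,\dd S_x(r)\Bigr)
\Bigl(\int f(\tau-r)\bigl(2+\varsigma_x(r)\bigr)\dd r\Bigr)\mu(\dd s,\dd x).
\]
Fix $\tau\ge2$ and consider the centred martingale
$Z_r:=\int_0^rf(\tau-r')\,\dd S(r')$. The drift of $Z\varsigma$ is
\[
\Bigl(1+\frac\varsigma2\Bigr)\sum_\pm\bigl(\pm(Z\pm f(\tau-r))-Z\varsigma\bigr)
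=(2+\varsigma)f(\tau-r)-2Z\varsigma-Z .
\]
Hence $y(r):=\E[Z_r\varsigma(r)]=\E[Z_\infty\varsigma(r)]$ satisfies
$y'\ge f(\tau-r)-2y$ and $y(0)=0$. The expectation of the product of the two
brackets above is therefore
\[
\int f(\tau-r)\,y(r)\,\dd r\ge
\iint_{r'<r}f(\tau-r)f(\tau-r')\,e^{-2(r-r')}\,\dd r'\dd r ,
\]
and the right-hand side is a positive constant independent of $\tau$. We
conclude that
\[
\E(\CI\CK)_1\gtrsim\eps^{\frac72-a},
\]
which contradicts the asserted bound.

Here $R=\{v\}$, and the only non-positive value of $\omega$ is
$\omega(\{o,u,v\})=\frac72-a$. Theorem~\ref{thm:main} thus gives the upper bound
$\eps^{-\chi}$ for every $\chi>a-\frac72$, which matches the lower bound. The
cause of the failure is the order of the norms. Theorem~\ref{thm:iterated}
produces the $L^1$-norm in $z_v$ of the $L^2$-norm in $z_u$, whereas
\eqref{eq:UV} controls only the opposite order.

\subsection{The root and the test function}

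Keep the notation of Section~\ref{sec:random} and take $V=\{\star,o,u\}$, with
$u$ uncontracted.

First, give the edge $(u,o)$ the kernel $K_0$ with $a_e=0$, and the edge
$(u,\star)$ the kernel $\eps^{-4}k_\eps(-\,\cdot)$ with $a_e=4$. Assumption~3 of
\cite{GMW} holds as printed, and $\nu=-\frac32$, but \eqref{eq:root} fails for
$\{\star,u\}$. For $\lambda=1$ and small $\eps$ we have
$(\CI\CK)_1=\eps^{-3/2}\int\varphi\,\dd\mu\int f\,\dd S_0$. Its $L^2$-norm is of
order $\eps^{-3/2}$, not $O(\eps^{-\kappa})$. This agrees with
$\omega(\{\star,u\})=-\frac32$.

Second, keep only the edge $(u,o)$, with the kernel $K_0$ and $a_e=3$. Take a
test function $\varphi\ge0$ with $\varphi(0)>0$. For fixed small $\eps$ and
$\lambda\to0$, only one lattice site meets the support of $\varphi^\lambda$, and
\[
(\lambda/\eps)^3\,\CK(z)\longrightarrow K_0(-z)\int\varphi(s,0)\,\dd s .
\]
The moments therefore grow like $(\eps/\lambda)^3$, as \eqref{eq:main} allows.
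The bound of \cite[Theorem~4.3]{GMW} does not depend on $\lambda$ once
$\lambda\le\ee$.

\end{document}
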